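\documentclass[preprint,authoryear,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\begin{frontmatter}
\title{\bf Why is it sometimes safe to vote strategically?\\
A short proof of the Slinko--White theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strategic vote that helps the voter who casts it may backfire when others with the same preferences cast it too. Slinko and White proved that every onto, non-dictatorial social choice rule with at least three alternatives nevertheless allows some voter to manipulate without running this risk. We give a short proof of their theorem. It shows directly that a rule which can be manipulated at all can be manipulated safely. There is no induction on the number of voters or alternatives and no separate treatment of small cases. The Gibbard--Satterthwaite theorem is used once, to supply an ordinary manipulation.
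\end{abstract}

\begin{keyword}
Social choice rule \sep safe manipulation \sep Gibbard--Satterthwaite theorem \sep Slinko--White theorem.
\end{keyword}
\end{frontmatter}

\section{Introduction}

\subsection{Overview}

This paper concerns elections in which voters rank the alternatives and a single winner is chosen. By the Gibbard--Satterthwaite theorem, if there are at least three alternatives and the rule is onto and non-dictatorial, then some voter can sometimes profit from an insincere ballot. The theorem holds all other ballots fixed. Yet voters who share the manipulator's preferences may have the same idea, and together they may produce a result that none of them wanted. The following example is taken from \citet{SW2014}.

\begin{example}
\label{ex:borda}
Four voters have the preferences $ABC$, $ABC$, $BCA$ and $CBA$, listed from best to worst. The rule is Borda, with ties broken alphabetically. Sincere voting elects $B$. Either of the first two voters can elect $A$ by reporting $ACB$, but when both do so the winner is $C$.
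\end{example}

A strategic vote that cannot misfire in this way is called \emph{safe}. Slinko and White showed that the manipulation in the Gibbard--Satterthwaite theorem can always be chosen safe. Our purpose is to give a simple proof of this.

The idea is to look at all the profiles that arise when voters move between two fixed orders. If the winner is already the worst for them among these profiles, they have nothing to lose by moving. Hence, if no safe manipulation exists, their moves cannot change the winner. This tells us what happens when voters raise an alternative to the top of their ballots. Starting from any manipulation, we can then compute the winner at a certain profile in two ways and get two different answers.

Section~\ref{sec:lit} reviews earlier work, and Section~\ref{sec:model} contains the definitions and statements. Section~\ref{sec:cubes} introduces the sets of profiles just mentioned. The proof occupies Sections~\ref{sec:blocks} and~\ref{sec:proof}, and Section~\ref{sec:discussion} comments on it.

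\subsection{Related literature}
\label{sec:lit}

The theorem appeared in \citet{SW2008} and \citet{SW2014}; we refer to the latter by the numbering of its arXiv version. The proof there applies the Gibbard--Satterthwaite theorem and settles the case of three alternatives by case analysis, first for two voters and then in general. It continues by induction on the number of alternatives, and a further argument makes the manipulator pivotal. In all it uses nine propositions, three lemmas and six claims. We know of no substantially shorter proof in the literature.

We assume none of those intermediate results, but we owe several ideas to them. Our Proposition~\ref{prop:cube} develops Slinko and White's notion of an \emph{escape}, a manipulation by voters who rank the winner last. Its part~(b) is closely related to their Propositions~1 and~2. They also let two blocks of voters act as two single voters, and our final computation has a three-alternative, two-voter ancestor in Case~1 of their Lemma~1. Raising an alternative to the top of a ballot is a standard device in proofs of the Gibbard--Satterthwaite theorem \citep[see, e.g.,][]{Reny2001}. What we add is Proposition~\ref{prop:lift} and the symmetric argument of Section~\ref{sec:proof}, which together handle all numbers of voters and alternatives at once.

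Other work on safe voting has dealt mainly with particular rules. \citet{HE2010} and \citet{IYEW2011} study the complexity of finding a safe vote, and \citet{WR2010} the probability that one exists. \citet{PV2023} determine when several common rules admit unsafe manipulations by like-minded groups. The phrase `safe manipulation' is also used for a different notion, in which the risk comes from not knowing some of the other ballots \citep[see][]{Yoshimura2026}.

\section{The model and the results}
\label{sec:model}

Let $[n]=\{1,\ldots,n\}$ be the set of voters and $\mathcal A$ a finite set of alternatives. By an \emph{order} we mean a strict linear order on $\mathcal A$. We write $X\succ_P Y$ if the order $P$ ranks $X$ above $Y$, and $X\succeq_P Y$ if $X\succ_P Y$ or $X=Y$. A \emph{profile} is an $n$-tuple of orders $R=(R_1,\ldots,R_n)$, and $R_i$ is the \emph{type} of voter $i$ at $R$. When the voters in a set $U$ switch to the order $L$ and the rest keep their ballots, the resulting profile is written $R_{-U}(L)$.

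A \emph{social choice rule} $F$ assigns a winner $F(R)\in\mathcal A$ to every profile $R$. It is \emph{dictatorial} if there is a voter whose first choice always wins. A \emph{manipulation} of $F$ is a triple $(R,i,L)$ such that
\[
F(R_{-\{i\}}(L))\succ_{R_i}F(R).
\]
The only result we quote without proof is the following.

\begin{theorem}[\citealp{Gibbard1973,Satterthwaite1975}]
\label{thm:GS}
If $|\mathcal A|\ge 3$, then every onto, non-dictatorial social choice rule has a manipulation.
\end{theorem}

Next come the definitions of Slinko and White and their two main results.

\begin{definition}[Incentives and safety]
Let $V$ be the set of voters of type $R_i$ at $R$. Voter $i$ has an \emph{incentive} to vote $L\ne R_i$ if $F(R_{-U}(L))\succ_{R_i}F(R)$ for some $U$ with $i\in U\subseteq V$. Such a vote is \emph{unsafe} for $i$ if $F(R)\succ_{R_i}F(R_{-U}(L))$ for some $U$ with $i\in U\subseteq V$ whose members all have an incentive to vote $L$. Otherwise it is \emph{safe}.
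\end{definition}

\begin{theorem}[Slinko--White]
\label{thm:SW1}
Let $|\mathcal A|\ge3$ and let $F$ be onto and non-dictatorial. Then at some profile some voter has an incentive to cast a safe strategic vote.
\end{theorem}

\begin{theorem}[Slinko--White]
\label{thm:SW2}
Under the same hypotheses, $F$ has a manipulation $(R,i,L)$ such that $L$ is safe for $i$ at $R$.
\end{theorem}

It is easier to work with a more demanding kind of safety, which does not ask who has an incentive.

\begin{definition}[Strongly safe manipulation]
A manipulation $(R,i,L)$ is \emph{strongly safe} if $F(R_{-U}(L))\succeq_{R_i}F(R)$ for every set $U$ of voters of type $R_i$ at $R$.
\end{definition}

\begin{theorem}
\label{thm:main}
Every social choice rule that has a manipulation has a strongly safe manipulation.
\end{theorem}

If $(R,i,L)$ is a strongly safe manipulation, then $i$ has an incentive to vote $L$ (take $U=\{i\}$), and this vote is safe. So Theorems~\ref{thm:SW1} and~\ref{thm:SW2} both follow at once from Theorems~\ref{thm:GS} and~\ref{thm:main}. We prove Theorem~\ref{thm:main} from the definitions alone.

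\section{Geometry of switching. Cubes of profiles}
\label{sec:cubes}

Let $P$ and $L$ be distinct orders, let $R$ be a profile, and let $W$ be the set of \emph{all} voters who report $P$ or $L$ at $R$. The \emph{$(P,L)$-cube} through $R$ consists of the $2^{|W|}$ profiles in which each member of $W$ reports $P$ or $L$ and everyone else votes as in $R$. Its \emph{$P$-corner} is the profile at which all of $W$ report $P$, and its \emph{$L$-corner} is defined likewise. Nobody outside $W$ has either type, so no switch between $P$ and $L$, by any set of voters, leads out of the cube.

\begin{example}
In Example~\ref{ex:borda}, take $P=ABC$ and $L=ACB$. The cube through the sincere profile has four elements. The winner is $B$ at the $P$-corner, $C$ at the $L$-corner, and $A$ at the other two profiles.
\end{example}

\section{Proof of Theorem~\ref{thm:main}: two building blocks}
\label{sec:blocks}

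\emph{Throughout this section and the next, $F$ is a rule with no strongly safe manipulation.} We first describe $F$ on a cube, and then the effect of raising an alternative to the top of a ballot. In Section~\ref{sec:proof} we deduce that $F$ has no manipulation at all.

\begin{proposition}
\label{prop:cube}
Among the values of $F$ on a $(P,L)$-cube, let $Y$ be the worst according to $P$ and let $X$ be the worst according to $L$.
\begin{enumerate}
\item[(a)] If $Y$ wins at a profile of the cube, it still wins after any set of voters switch from $P$ to $L$.
\item[(b)] $Y$ wins at the $L$-corner, and $X$ wins at the $P$-corner.
\item[(c)] If $F$ is not constant on the cube, then $X\succ_P Y$ and $Y\succ_L X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let the voters switch one at a time. No value on the cube is worse than $Y$ for type $P$, so the first switch to change the winner would be a strongly safe manipulation.

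(b) Apply (a) at a profile where $Y$ wins, switching all voters of type $P$. The statement about $X$ is symmetric.

(c) If $X=Y$, then $Y$ wins at the $P$-corner by (b), and hence on the whole cube by (a). So $X\ne Y$, and both relations follow from the choice of $X$ and~$Y$.
\end{proof}

For an order $P$ and an alternative $Z$, let $P^Z$ be the order obtained from $P$ by moving $Z$ to the top and keeping the other alternatives in sequence.

\begin{proposition}
\label{prop:lift}
Suppose some voters of type $P$ switch to $P^Z$, turning the profile $R$ into $Q$.
\begin{enumerate}
\item[(a)] If $F(R)\preceq_P Z$, then $F(Q)=F(R)$.
\item[(b)] If $F(R)\succeq_P Z$, then $F(Q)\succeq_P Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both parts are trivial if $F(Q)=F(R)$. Otherwise $P^Z\ne P$, and $F$ is not constant on the $(P,P^Z)$-cube containing $R$ and $Q$. By Proposition~\ref{prop:cube}(c), the $P$-worst value on this cube overtakes another alternative when $P$ is changed to $P^Z$. Only $Z$ does so, and therefore $Z$ is the $P$-worst value. Thus $F(Q)\succeq_P Z$, which gives (b). Also $F(R)\succeq_P Z$, and $F(R)\ne Z$ by Proposition~\ref{prop:cube}(a), so (a) holds vacuously.
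\end{proof}

\section{Proof of Theorem~\ref{thm:main}: one profile with two winners}
\label{sec:proof}

\begin{proof}
Suppose $F$ has a manipulation: by switching from $P$ to $L$, voter $i$ changes the winner from $B$ to $A\succ_P B$. By Proposition~\ref{prop:lift}(a), with the other ballots fixed, she still gets $B$ by reporting $P^A$ and still gets $A$ by reporting $L^A$. We may therefore assume that \emph{both $P$ and $L$ rank $A$ first}.

Consider the profile after her switch, at which $A$ wins. Let $V_1$ and $V_2$ be the sets of all voters who report $P$ and $L$ there, respectively. Write $G(M,N)$ for the winner when $V_1$ report $M$, $V_2$ report $N$, and all other ballots are unchanged. Then $G(P,L)=A$. Put
\[
X=G(P,P),\qquad Y=G(L,L).
\]
These are the winners at the two corners of a $(P,L)$-cube on which $F$ takes both values $A$ and $B$. By Proposition~\ref{prop:cube}(b,c),
\[
X\succ_P Y\quad\text{and}\quad Y\succ_L X.
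\]
In particular $X\ne Y$. Moreover neither of them is $A$, so neither $P^X$ nor $L^Y$ belongs to $\{P,L\}$.

We compute $G(P^X,L^Y)$ in four steps.
\begin{enumerate}
\item Since $G(P,P)=X$, Proposition~\ref{prop:lift}(a) gives $G(P^X,P)=X$.
\item When $V_1$ report $P^X$, the choices of $P$ or $L$ by the members of $V_2$ form a $(P,L)$-cube. By step~1, $X$ is a value on it. By Proposition~\ref{prop:cube}(b), the $P$-worst value occurs at its $L$-corner, so $G(P^X,L)\preceq_P X$.
\item Since $G(P,L)=A\succ_P X$, Proposition~\ref{prop:lift}(b) gives $G(P^X,L)\succeq_P X$. Hence $G(P^X,L)=X$.
\item Since $X\prec_L Y$, Proposition~\ref{prop:lift}(a), applied to the switch of $V_2$ from $L$ to $L^Y$, gives $G(P^X,L^Y)=X$.
\end{enumerate}
The facts used in these steps are symmetric under the exchange of $(V_1,P,X)$ with $(V_2,L,Y)$. The same steps therefore give, in turn, $G(L,L^Y)=Y$, $G(P,L^Y)=Y$ and $G(P^X,L^Y)=Y$. This contradicts $X\ne Y$.
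\end{proof}

\section{Discussion}
\label{sec:discussion}

We have shown that, on the domain of all strict orders, a rule is manipulable exactly when it has a strongly safe manipulation. This equivalence does not require the rule to be onto or non-dictatorial, nor that there be three or more alternatives. In Theorems~\ref{thm:SW1} and~\ref{thm:SW2} those hypotheses serve only to guarantee an ordinary manipulation.

The proof also says where to look for a safe manipulation once an unsafe one is known: follow the argument until a step fails, and inspect the cube used in that step. In Example~\ref{ex:borda}, take $V_1=\{1\}$ and $V_2=\{2\}$. Then $X=B$, $Y=C$, $P^X=BAC$ and $L^Y=CAB$. The step that fails is the last one of the mirrored computation, because $G(ABC,CAB)=C$ while $G(BAC,CAB)=B$. Indeed, at the profile $(ABC,CAB,BCA,CBA)$ voter~1 is alone of her type, and she can safely replace $C$ by $B$ by voting $BAC$.

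The argument relies on voters being free to move any alternative to the top. It would be interesting to know on which restricted domains of preferences Theorem~\ref{thm:main} remains true.

\end{document}
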